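\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}

\newcommand{\sign}{\mathrm{sign}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}

\begin{document}

\title{Poincar\'e inequality $p$ on the Hamming cube}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $M_p$ be the homogeneous function of degree $p$ which Ivanisvili and Volberg built from Hermite functions, so that $M_{3/2}(x,y)=\Re\,(x+iy)^{3/2}$. For $p\notin[0,1]$ the inequality
\begin{align*}
\E\, M_p(f,|\nabla f|)\leq M_p(\E f,0)
\end{align*}
holds for all $n\geq 1$ and all positive $f$ on $\{-1,1\}^n$ if and only if $p\notin(2,9/4)$. It holds for all real $f$ when $1<p\leq 2$, and it is reversed when $0<p<1$. We also prove on the cube the exponential integrability bound of Ivanisvili and Russell.
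\end{abstract}
\maketitle

\section{An exceptional interval $(2,9/4)$}

Let $\E$ denote the average over the Hamming cube $\{-1,1\}^n$. For $f:\{-1,1\}^n\to\R$ put
\begin{align*}
\nabla_jf=\tfrac12\left(f|_{x_j=1}-f|_{x_j=-1}\right),\qquad |\nabla f|^2=\sum_{j=1}^n|\nabla_jf|^2 .
\end{align*}
For $k\in\R$ the \emph{Hermite function} $H_k$ is the solution of $H''-zH'+kH=0$ with $H_k(z)\sim z^k$ as $z\to+\infty$. If $k>0$, it has a largest real zero $R_k$. If $k\leq0$, it is positive and we set $R_k=-\infty$.

Let $p\in\R\setminus\{0,1\}$ and $k=\frac1{p-1}$. If $1<p\leq2$, put $I_p=\R$ and $z_*=R_{k-1}$. Otherwise put $I_p=(0,\infty)$ and $z_*=R_k$. Following \cite{IVH}, for $q>0$ and $z>z_*$ define
\begin{align}\label{def}
x=q^kH_k(z),\qquad y=|k|\,q^kH_{k-1}(z),\qquad M_p(x,y)=q^{k+1}H_{k+1}(z).
\end{align}
As we check in Section~\ref{sder}, this gives a continuous function on $I_p\times[0,\infty)$, homogeneous of degree $p$, with $M_p(x,0)=x^p$ for $x>0$. For example, $M_2=x^2-y^2$. If $p=3/2$, then $x+iy=q^2(z+i)^2$ and $M_{3/2}=\Re\,(x+iy)^{3/2}$.

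\begin{theorem}\label{main}
\textup{(i)} If $p\in(-\infty,0)\cup(1,2]\cup[9/4,\infty)$, then
\begin{align}\label{ineq}
\E\, M_p(f,|\nabla f|)\leq M_p(\E f,0)
\end{align}
for all $n\geq1$ and all $f:\{-1,1\}^n\to I_p$. If $0<p<1$, the reverse inequality holds.

\textup{(ii)} If $2<p<9/4$, then \eqref{ineq} fails already for $n=1$.
\end{theorem}

The case $p=2$ is the Poincar\'e inequality, and $p=3/2$ is the theorem of Ivanisvili and Volberg \cite{IV}, reproved in \cite{INV}. As far as we know, no other exponent has been treated on the cube. For the Gaussian measure and positive $f$ there is no exceptional interval \cite{IVH}. Related work is discussed in Section~\ref{sapp}. There we also show that $M_p$ is optimal to all orders at $y=0$, find all $p>1$ for which $\Re\,(x+iy)^p$ can replace $M_p$, and treat the limiting case $p=0$.

\section{Proof of the theorem}

Put $N=\frac{|k|}{k+1}M_p$. The factor is negative exactly when $0<p<1$, so part (i) says that $\E N(f,|\nabla f|)\leq N(\E f,0)$. It follows from a four-point inequality.

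\begin{lemma}\label{mlemma}
Let $p\notin\{0,1\}\cup(2,9/4)$. Then $N$ is decreasing in $y$, and
\begin{align}\label{four}
2N(x,y)\geq N\big(x+a,\sqrt{a^2+(y+b)^2}\big)+N\big(x-a,\sqrt{a^2+(y-b)^2}\big)
\end{align}
whenever $x\pm a\in I_p$, $y\geq0$ and $b\in\R$.
\end{lemma}

The passage from \eqref{four} to (i) is the induction of \cite{IV}, which goes back to Bobkov \cite{Bob}. Let $\mathcal F_j$ be generated by $x_1,\dots,x_j$, and write $f_j=\E(f|\mathcal F_j)=f_{j-1}+x_ja_j$, where $a_j$ depends only on $x_1,\dots,x_{j-1}$. For $x_j=\pm1$ we have
\begin{align*}
|\nabla f_j|^2=a_j^2+y_\pm^2,\qquad y_\pm=|\nabla f_{j-1}\pm\nabla a_j|,\qquad \frac{y_++y_-}2\geq|\nabla f_{j-1}|.
\end{align*}
Lemma~\ref{mlemma} with $y\pm b=y_\pm$ gives $\E N(f_j,|\nabla f_j|)\leq \E N(f_{j-1},|\nabla f_{j-1}|)$. Since $f_n=f$ and $f_0=\E f$, part (i) follows.

For (ii) we use the following expansion, which is verified in Section~\ref{sder}:
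\begin{align}\label{taylor}
M_p(1,y)=1-\frac{p(p-1)}2\,y^2-\frac{p(p-1)^2(p-2)}8\,y^4+O(y^6).
\end{align}
Take $f=1+ax_1$ with small $a>0$. By homogeneity,
\begin{align*}
\E M_p(f,|\nabla f|)-1&=p(p-1)(p-2)\Big(\frac{p-3}{24}-\frac{p-3}4-\frac{p-1}8\Big)a^4+O(a^6)\\
&=\frac{p(p-1)(p-2)(9-4p)}{12}\,a^4+O(a^6).
\end{align*}
This is positive if $2<p<9/4$ and $a$ is small.

\section{Proof of Lemma~\ref{mlemma}}

For $1<p\leq2$ we use a stopped Brownian motion, as Davis \cite{Da} and Barthe and Maurey \cite{BM} did. That argument is known to give the case $b=0$ (see \cite{IV,INV}), and we show that it extends to all $b$. For the other exponents we take a Legendre transform, an idea of Ivanisvili, Nazarov and Volberg \cite{INV}. Unlike them, we let time advance by different amounts at the two points $x\pm a$. Most of the work is in the range $9/4\leq p<3$.

By symmetry and continuity it suffices to prove \eqref{four} for $a>0$ and $y>0$.

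\subsection{The derivatives of $N$}\label{sder}

We use the standard formulas (see \cite[Section 2.1]{IVH} and \cite[Chapter 12]{NIST})
\begin{gather}
H_k'=kH_{k-1},\qquad H_{k+1}=zH_k-H_k',\label{rec}\\
H_k(z)=z^k\Big(1-\frac{k(k-1)}{2z^2}+O(z^{-4})\Big),\qquad z\to+\infty,\label{asym}\\
H_{-\nu}(z)=\frac1{\Gamma(\nu)}\int_0^\infty\xi^{\nu-1}e^{-z\xi-\xi^2/2}\,d\xi,\qquad \nu>0.\label{int}
\end{gather}
Put $\beta=H_{k-1}'/H_{k-1}$ and $\nu=1-k=\frac{p-2}{p-1}$. Then
\begin{align}\label{ric}
H_k/H_{k-1}=z-\beta,\qquad \beta'=\nu+\beta(z-\beta).
\end{align}
When $k<1$ we write $m=-\beta$ and $V=\beta'$.

\begin{lemma}\label{lbeta}
Let $k\neq0$ and $z>z_*$. If $k\geq1$, then $\beta\geq0$ and $\beta'\leq0$. If $k<1$, then
\begin{align*}
m>0,\qquad 0<V<\min(1,\nu),\qquad \nu V<m^2 .
\end{align*}
\end{lemma}

\begin{proof}
These are inequalities of Tur\'an type, compare \cite{IVH}. If $k=1$, then $\beta=0$. Let $k>1$ and $H=H_{k-1}$, so that $H>0$ for $z>z_*$. The differential equation gives
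\begin{align*}
\big(e^{-z^2/2}H'\big)'=-(k-1)e^{-z^2/2}H,\qquad \big(e^{-z^2/2}H^2\beta'\big)'=e^{-z^2/2}HH'.
\end{align*}
Both differentiated expressions vanish at $+\infty$. Hence $H'>0$, and then $\beta'<0$.

For any $\nu>0$, the functions $m_\nu=-H_{-\nu}'/H_{-\nu}$ and $V_\nu=-m_\nu'$ are the mean and the variance of the probability density proportional to the integrand in \eqref{int}. So they are positive. By \eqref{rec} we have $\nu/m_\nu=z+m_{\nu+1}$, and differentiation gives
\begin{align*}
\nu V_\nu/m_\nu^2+V_{\nu+1}=1 .
\end{align*}
Thus $\nu V_\nu<m_\nu^2$ for $\nu>0$, and $V_\nu<1$ for $\nu>1$. If $0<\nu<1$ and $z>R_k$, then $V=\nu-mH_k/H_{k-1}<\nu$ by \eqref{ric}.
\end{proof}

In all cases $1-\beta'>0$, so $|k|x/y=z-\beta$ is strictly increasing in $z$. It tends to $+\infty$ as $z\to+\infty$. As $z\downarrow z_*$ it tends to $-\infty$ if $k\geq1$, and to $0$ if $k<1$. (For $k<0$ it equals $|k|/m_{|k|}$, and the mean $m_{|k|}$ tends to infinity.) Therefore $(q,z)\mapsto(x,y)$ is a diffeomorphism onto $I_p\times(0,\infty)$.

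The ratio $M_p/|x|^p=H_{k+1}/|H_k|^p$ tends to $1$ as $z\to+\infty$. For $k>1$ it has a finite limit as $z\downarrow z_*$, because $H_k(z_*)=-H_{k-1}'(z_*)\neq0$. With homogeneity and the explicit formula for $M_2$, this shows that $M_p$ extends continuously to $y=0$.

Let $\tilde x=\sign(k)\,x$. From \eqref{def} and \eqref{rec},
\begin{align}\label{d1}
d\tilde x=y\Big(dz+(z-\beta)\frac{dq}q\Big),\qquad dy=y\Big(\beta\,dz+k\frac{dq}q\Big),
\end{align}
and $dN=|k|q^{k+1}(H_k\,dz+H_{k+1}\,dq/q)$. Together with \eqref{ric} these give
\begin{gather}
dN=qz\,d\tilde x-q\,dy,\label{dN}\\
dy-\beta\,d\tilde x=y(1-\beta')\frac{dq}q,\qquad d(qz)=\frac qy\,d\tilde x+\beta\,dq.\label{d2}
\end{gather}
In particular $N_y=-q<0$. The Hessian of $N$ is the quadratic form
\begin{align}\label{hess}
d(qz)\,d\tilde x-dq\,dy=\frac qy\Big(d\tilde x^2-\frac{(dy-\beta\,d\tilde x)^2}{1-\beta'}\Big).
\end{align}

Finally, let $x=1$. By \eqref{asym},
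\begin{align*}
q=\frac1z\Big(1+\frac{k-1}{2z^2}+O(z^{-4})\Big),\qquad y=\frac{|k|}z\Big(1+\frac{k-1}{z^2}+O(z^{-4})\Big).
\end{align*}
Hence $\partial_yM_p=-\frac{k+1}{|k|}q=-\frac{k+1}{k^2}\,y\big(1-\frac{k-1}{2k^2}y^2+O(y^4)\big)$, and integration gives \eqref{taylor}.

\subsection{The case $1<p\leq2$}

\begin{lemma}\label{lbrown}
Let $M$ be continuous on $\R\times[0,\infty)$ and $C^2$ for $y>0$. Suppose that
\begin{align}\label{matrix}
\begin{pmatrix}M_{xx}+M_y/y&M_{xy}\\ M_{xy}&M_{yy}\end{pmatrix}\leq0
\end{align}
and $M_{yy}\geq M_y/y$ for $y>0$. Then $M$ is nonincreasing in $y$ and satisfies \eqref{four}.
\end{lemma}

\begin{proof}
We have $M_y\leq yM_{yy}\leq0$, and $t\mapsto M(x,\sqrt t)$ is convex. Let $W_t$ be a standard Brownian motion and $\tau$ its exit time from $(-a,a)$. For $\varepsilon>0$ put
\begin{align*}
c=\frac ba,\qquad Y_t=\sqrt{\varepsilon+t+(y+cW_t)^2},\qquad \lambda_t=\frac{c\,(y+cW_t)}{Y_t}.
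\end{align*}
By It\^o's formula the drift of $M(x+W_t,Y_t)$ is
\begin{align*}
\frac12\Big(M_{xx}+\frac{M_y}{Y_t}+2\lambda_tM_{xy}+\lambda_t^2M_{yy}\Big)+\frac{c^2(\varepsilon+t)}{2Y_t^3}M_y\leq0 .
\end{align*}
Stop at $\min(\tau,T)$ and let $T\to\infty$. Monotonicity and convexity in $t$ imply $|M(x',\sqrt t)|\leq C(1+t)$ for $|x'-x|\leq a$, and $\E\tau=a^2$. So dominated convergence gives
\begin{align*}
M\big(x,\sqrt{\varepsilon+y^2}\big)\geq\E M(x+W_\tau,Y_\tau).
\end{align*}
On $\{W_\tau=\pm a\}$ we have $Y_\tau^2=\varepsilon+\tau+(y\pm b)^2$, and $\E(\tau|W_\tau)=a^2$ by symmetry. Apply Jensen's inequality conditionally on $W_\tau$ and let $\varepsilon\to0$.
\end{proof}

By \eqref{hess}, $N$ satisfies \eqref{matrix}. If $1<p\leq2$, then $\beta'\leq0$, so
\begin{align*}
N_{yy}=-\frac q{y(1-\beta')}\geq-\frac qy=\frac{N_y}y .
\end{align*}
Thus Lemma~\ref{lbrown} applies to $N$.

\subsection{The cases $p<1$ and $p\geq3$}\label{sdual}

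Let $k<1$. Then $H_k$ maps $(z_*,\infty)$ monotonically onto $(0,\infty)$, so we may use $x>0$ and $t=q^2>0$ as coordinates. Put $G(x,t)=N(x,y)+qy$. Since $N_y=-q$ and $N_{yy}<0$,
\begin{align}\label{leg}
G(x,t)=\max_{y'\geq0}\big(N(x,y')+\sqrt t\,y'\big).
\end{align}
It is enough to find, for all $t>0$ and $0<a<x$, numbers $r_\pm\geq0$ such that
\begin{align}\label{dual}
G(x+a,t+r_+^2)+G(x-a,t+r_-^2)-a(r_++r_-)\leq2G(x,t).
\end{align}
Indeed, take the $t=q^2$ which corresponds to $(x,y)$. By \eqref{leg} and the Cauchy--Schwarz inequality,
\begin{align*}
N\big(x\pm a,\sqrt{a^2+(y\pm b)^2}\big)\leq G(x\pm a,t+r_\pm^2)-ar_\pm-q(y\pm b).
\end{align*}
By \eqref{dual}, the two right hand sides add up to at most $2G(x,t)-2qy=2N(x,y)$.

From \eqref{dN} and \eqref{d2},
\begin{align*}
G_x=\sign(k)\,qz,\qquad v:=G_{xx}=\frac qy,\qquad G_t=\frac y{2q}=\frac1{2v}.
\end{align*}
For fixed $t$, \eqref{d1} gives
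\begin{align}\label{yx}
y_x=-\sign(k)\,m,\qquad y_{xx}=V/y .
\end{align}
Hence $v_t=(G_t)_{xx}>0$. So $G_t$ decreases in $t$, and
\begin{align}\label{tangent}
G(x,t+r^2)\leq G(x,t)+\frac{r^2}{2v(x,t)}.
\end{align}

Now let $p<1$ or $p\geq3$, so that $\nu\geq1/2$. By \eqref{yx} and Lemma~\ref{lbeta} we have $v_{xx}=q(2m^2-V)/y^3>0$. Writing $v_\pm=v(x\pm a,t)$, we get
\begin{align}\label{second}
G(x+a,t)+G(x-a,t)-2G(x,t)=a^2\int_{-1}^1(1-|h|)\,v(x+ah,t)\,dh,
\end{align}
which is at most $\frac{a^2}2(v_++v_-)$ by convexity. Together with \eqref{tangent}, this proves \eqref{dual} with $r_\pm=av_\pm$.

\subsection{The case $9/4\leq p<3$}

Here $1/5\leq\nu<1/2$. The bound \eqref{tangent} is now too wasteful, and we shall use the best possible $r_\pm$. We first sharpen the inequality $\nu V<m^2$.

\begin{lemma}\label{lrho}
If $1/5\leq\nu\leq1/2$ and $z>R_k$, then
\begin{align*}
\nu+\tfrac34V\leq m^2/V\leq\nu+(1+\nu)V .
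\end{align*}
\end{lemma}

\begin{proof}
Differentiating $V=\nu-m(z+m)$ and using $m_z=-V$, we obtain
\begin{align}\label{Vz}
mV_z=V(\nu-V)-m^2(1-V).
\end{align}
For a constant $c>0$ let $w=m^2-\nu V-cV^2$. Then $w_z=\alpha w+V^2\Delta/m$, where
\begin{align*}
\alpha&=\big((\nu+2cV)(1-V)-2V\big)/m,\\
\Delta&=(\nu+2cV)(1+c-\nu-cV)-2(\nu+cV).
\end{align*}
As $z\to+\infty$ we have $m,V,w\to0$, and eventually $\alpha>0$. So $w\exp(-\int\alpha)$ tends to $0$. If $\Delta$ has constant sign on $(R_k,\infty)$, it follows that $w$ has the opposite sign.

Recall that $0<V<\nu$. For $c=1+\nu$ we have $cV\leq3/4$, so $\Delta=cV(2-\nu-2cV)\geq0$. For $c=3/4$ write $cV=\nu s$ with $0<s<3/4$. Since $\nu\geq1/5$,
\begin{align*}
\frac\Delta\nu\leq(1+2s)\Big(\frac74-\frac{1+s}5\Big)-2(1+s)=-\frac{(3-4s)(3-2s)}{20}\leq0 .
\end{align*}
This proves both bounds.
\end{proof}

Put
\begin{align*}
\gamma=\frac k\nu=\frac1\nu-1,\qquad \rho=\frac V{m^2},\qquad \delta=\frac1\nu-\rho,\qquad \sigma=-\frac{V_z}{mV}.
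\end{align*}
Then \eqref{Vz} and Lemma~\ref{lrho} give
\begin{gather}
V\sigma=1-V-\rho(\nu-V),\label{sigma}\\
\delta\geq\frac{3V}{\nu(4\nu+3V)}\geq\frac{3V}{7\nu^2}.\label{delta}
\end{gather}

\medskip
\noindent\emph{Step 1: reduction to an integral.}
Fix $t>0$. Let $r=r(x,a)$ be the solution of
\begin{align*}
2rG_t(x,t+r^2)=a .
\end{align*}
The left hand side equals $ry/q$, where from now on $q=\sqrt{t+r^2}$ and $y,z$ are evaluated at $(x,q^2)$. For fixed $x$ the map $q\mapsto y$ is an increasing diffeomorphism of $(0,\infty)$. So $ry/q$ increases from $0$ to $\infty$ with positive derivative in $r$. Hence $r$ is well defined and smooth, and $r(x,0)=0$.

The function $K(x,a)=G(x,t+r^2)-ar$ satisfies $K_x=qz$ and $K_a=-r$. To prove \eqref{dual} at a point $x_0$, it suffices to show that
\begin{align*}
D(a)=K(x_0+a,a)+K(x_0-a,a)
\end{align*}
is nonincreasing on $[0,x_0)$.

Fix $a\in(0,x_0)$ and put $x=x_0+ah$. We regard all quantities as functions of $h\in[-1,1]$, and primes now denote $d/dh$. Let
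\begin{align*}
\mu=\frac{r'}r,\qquad \theta=\frac{r^2}{q^2}\in(0,1),\qquad \omega=1-\theta,\qquad \eta=1-\nu\theta\in(k,1),\qquad S=\theta V .
\end{align*}
Since $y\sqrt\theta=a$, we have $q'/q=\theta\mu$, $\theta'=2\theta\omega\mu$ and $y'/y=-\omega\mu$. Substitution into \eqref{d1} and \eqref{d2} gives
\begin{align}\label{mu}
\mu=\frac{m\sqrt\theta}{1-S}>0,\qquad mz'=\eta\mu,\qquad (qz)'=r-B,\quad\text{where } B=(1-S)r\mu^2 .
\end{align}
Therefore $-dD/da=r(1)+r(-1)-\int_{-1}^1(r-B)\,dh$. Integrating by parts, we get
\begin{align}
-\frac{dD}{da}&=\int_{-1}^1\Big(B+\frac{1-h^2}2\,r''\Big)dh\label{I1}\\
&=\int_{-1}^1\frac{1-h^2}2\Big(r''+3B+\frac{1-h^2}4\,B''\Big)dh.\label{I2}
\end{align}
The second line uses $\big(\frac18(1-h^2)^2\big)''=1-\frac32(1-h^2)$. We shall see that the integrand of \eqref{I1} is nonnegative if $\nu\geq1/4$, and that of \eqref{I2} is nonnegative if $\nu\leq1/4$.

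\medskip
\noindent\emph{Step 2: computation of $r''$.}
Write $\dot u=u'/\mu$. By \eqref{mu},
\begin{gather*}
\dot\theta=2\theta\omega,\qquad \dot m=-\eta\rho m,\qquad \dot V=-\eta\sigma V,\\
\dot\rho=\eta\rho(2\rho-\sigma),\qquad \dot S=-S(\eta\sigma-2\omega).
\end{gather*}
Hence $r''=r\mu^2(1-\Lambda)$, where
\begin{align*}
\Lambda=-\frac{\dot\mu}\mu=A+C,\qquad A=\eta\rho-\omega,\qquad C=-\frac{\dot S}{1-S}=\frac{S(\eta\sigma-2\omega)}{1-S}.
\end{align*}
Eliminating $\sigma$ by \eqref{sigma}, we find
\begin{align*}
(1-S)\Lambda&=\rho\eta^2+\theta\eta(1-V)-\omega(1+S)\\
&=\gamma-\delta\eta^2-S(\eta+\omega)\leq\gamma-k^2\delta-kS .
\end{align*}
Thus for $j=2,3$,
\begin{align}\label{Q}
r''+jB=\frac{r\mu^2}{1-S}\,Q_j,\qquad Q_j\geq1+j-\gamma-(1+2j-k)S+jS^2+k^2\delta .
\end{align}

\medskip
\noindent\emph{Step 3: the range $1/4\leq\nu<1/2$.}
Here $1<\gamma\leq3$. Since $S<V<\nu$, \eqref{delta} and \eqref{Q} give
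\begin{align*}
\frac{Q_2}S\geq\frac{3-\gamma}S-5+k+2S+\frac{3k^2}{\nu(4\nu+3S)}.
\end{align*}
For $0<S\leq\nu$, the derivative of the right hand side in $S$ is at most
\begin{align*}
2-(3-\gamma)(1+\gamma)^2-\tfrac9{49}\gamma^2(1+\gamma).
\end{align*}
This is negative: the first subtracted term exceeds $2$ if $\gamma\leq2$, and the second does if $\gamma\geq2$. So we may put $S=\nu$, and we obtain
\begin{align*}
Q_2/S\geq2\gamma-\tfrac47\gamma^2-1+\nu\geq\tfrac67-\tfrac34>0 .
\end{align*}
Thus $r''\geq-2B$, and the integrand of \eqref{I1} is nonnegative.

\medskip
\noindent\emph{Step 4: the range $1/5\leq\nu\leq1/4$.}
Here $3\leq\gamma\leq4$ and $k\geq3/4$. Since $(1+\gamma)V<1$, \eqref{delta} and \eqref{Q} give
\begin{align}\label{Q3}
Q_3\geq\Big((4-\gamma)(1+\gamma)+\frac37\gamma^2\Big)V-\frac{25}4S\geq\frac{48}7V-\frac{25}4S\geq\frac{25}4\,\omega V .
\end{align}
It remains to bound $B''$ from below. First,
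\begin{align}\label{rough}
\rho\geq3/2,\qquad \sigma\geq3,\qquad \rho\leq\sigma\leq2\rho .
\end{align}
Indeed, Lemma~\ref{lrho} gives $1/\rho\leq\nu(2+\nu)\leq9/16$. By \eqref{sigma},
\begin{align*}
\sigma=\gamma+\frac{\delta(\nu-V)}V=\rho-1+\frac{\nu\delta}V .
\end{align*}
The first expression is at least $3$. In the second, $\nu\delta/V\geq\frac3{7\nu}>1$ by \eqref{delta}, while $\nu\delta/V\leq(1+\nu)\rho\leq\rho+1$ by Lemma~\ref{lrho}. This proves \eqref{rough}.

Put $\Pi=-\dot B/B=2A+C-1$. Then
\begin{align}\label{B2}
B''=B\mu^2\big(\Pi(\Pi+\Lambda)-\dot\Pi\big).
\end{align}
Let $P=\eta\rho$, so that $9/8\leq P\leq\rho$ and $A=P-\omega$. By \eqref{rough} we have $C\geq0$ and $A\geq\frac32(1-\frac\theta4)-1+\theta\geq\frac12$. Therefore
\begin{align}\label{low}
\Pi(\Pi+\Lambda)\geq(2A-1)(3A-1)\geq6P^2-5P+1-12\omega\rho .
\end{align}
Next, since $\sigma\geq\rho$,
\begin{align*}
\dot A=\eta^2\rho(2\rho-\sigma)+2\theta\omega(1-\nu\rho)\leq P^2+2\omega\rho .
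\end{align*}
By \eqref{sigma} and \eqref{rough}, the dot derivative of $V\sigma$ is $(\rho-1)\dot V-(\nu-V)\dot\rho\leq0$. Also $\dot\eta\leq0$. So differentiating $-\dot S=\theta\eta V\sigma-2\omega S$ gives
\begin{align*}
-\ddot S\leq2\omega S\eta\sigma+4\theta\omega S+2\omega S(\eta\sigma-2\omega)\leq4\omega S(\sigma+1)\leq12\omega S\rho .
\end{align*}
As $S\leq1/4$, we get $\dot C=-\ddot S/(1-S)-C^2\leq4\omega\rho$. Hence $\dot\Pi\leq2P^2+8\omega\rho$. With \eqref{low} this gives
\begin{align*}
\Pi(\Pi+\Lambda)-\dot\Pi\geq(4P-1)(P-1)-20\omega\rho\geq-20\omega\rho .
\end{align*}
By \eqref{mu}, $\rho B\mu^2=Sr\mu^2/(1-S)$. So \eqref{Q}, \eqref{Q3} and \eqref{B2} yield
\begin{align*}
r''+3B+\frac{1-h^2}4B''\geq\frac{r\mu^2\omega}{1-S}\Big(\frac{25}4V-5S\Big)\geq0 .
\end{align*}
The integrand of \eqref{I2} is nonnegative, and Lemma~\ref{mlemma} is proved.

\section{Applications}\label{sapp}

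\subsection{Beckner and Sobolev inequalities}

For $1<p\leq2$, positive $f$ and the Gaussian measure, Beckner \cite{Be} proved
\begin{align}\label{beckner}
\E f^p-(\E f)^p\leq\frac{p(p-1)}2\,\E f^{p-2}|\nabla f|^2 .
\end{align}
Ivanisvili and Volberg \cite{IVH} deduced the Gaussian version of \eqref{ineq} from \eqref{matrix}. They also showed that $M_p(1,y)\geq1-\frac{p(p-1)}2y^2$ for $1<p\leq2$, so that \eqref{ineq} refines \eqref{beckner}. A different Gaussian refinement is given in \cite{Ha}. Theorem~\ref{main} brings the refinement of \cite{IVH} to the cube in Beckner's whole range. Part (ii) shows that condition \eqref{matrix}, which suffices in Gauss space, does not suffice on the cube.

\begin{corollary}
If $1<p\leq2$ and $f:\{-1,1\}^n\to[0,\infty)$, then
\begin{align*}
\E f^p-(\E f)^p\leq H_k'(R_k)^{1-p}\,\E|\nabla f|^p .
\end{align*}
\end{corollary}

\begin{proof}
For $z>R_k$ we have $z>\beta\geq0$, so $H_k'/H_k=k/(z-\beta)\geq k/z$. Thus $z^{-k}H_k$ is nondecreasing with limit $1$. By \eqref{dN}, $\partial_x(x^p-M_p)=pq(H_k^{1/k}-z)\leq0$ for $x>0$. Hence $x^p-M_p(x,y)\leq-M_p(0,y)=H_k'(R_k)^{1-p}y^p$, and \eqref{ineq} gives the claim.
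\end{proof}

The constant is $2^{-1/2}$ for $p=3/2$, as in \cite{IV}, and $6^{-1/3}$ for $p=4/3$. We do not claim that it is sharp. For signed functions, $\E|f|^p-|\E f|^p$ was estimated in \cite{INV}; there the constant cannot be less than $1$, as $f=x_1$ shows.

\subsection{Optimality, and the function $\Re\,(x+iy)^p$}

No power of $y$ can be added to $M_p$ near $y=0$, whatever one gives up elsewhere.

\begin{proposition}\label{opt}
Let $p\notin[0,1]$. Suppose that $\Phi$ is continuous on $[0,\infty)$ and $\Phi(y)\geq M_p(1,y)+cy^\ell$ on $[0,c]$ for some $c,\ell>0$. Then $\E f^p\Phi(|\nabla f|/f)>(\E f)^p$ for some $n$ and some positive $f$ on $\{-1,1\}^n$.
\end{proposition}

\begin{proof}
Since $H_k'/H_k\sim k/z$, there is a smooth $\varphi>0$ on $\R$ with $|\varphi'|\leq c\varphi$ which is constant near $-\infty$ and equals $H_k$ on some $[z_0,\infty)$. Let $Z$ be normal with mean $\lambda$ and variance $1$, and put $J_j(\lambda)=\E(H_j(Z);Z>z_0)$. Two integrations by parts and the Hermite equation give $\lambda J_j'-jJ_j=O(e^{-\lambda^2/4})$ as $\lambda\to\infty$. Also $\lambda^{-j}J_j\to1$. Hence $J_j=\lambda^j+O(e^{-\lambda^2/5})$.

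On $[z_0,\infty)$ we have $M_p(\varphi,|\varphi'|)=H_{k+1}$. So both $\E M_p(\varphi(Z),|\varphi'(Z)|)$ and $(\E\varphi(Z))^p$ equal $\lambda^{k+1}+O(e^{-\lambda^2/6})$. The term $cy^\ell$ contributes at least a constant times $\lambda^{k+1-\ell}$. Thus the asserted strict inequality holds for $\varphi(Z)$ when $\lambda$ is large.

Now take $f=\varphi(\lambda+n^{-1/2}\sum_j x_j)$. The first two derivatives of $\log\varphi$ are bounded, so $|\nabla f|/f=|\varphi'|/\varphi+O(n^{-1/2})$ uniformly. Since $\varphi$ and $\varphi^p$ grow at most polynomially, the central limit theorem completes the proof.
\end{proof}

\begin{corollary}
Let $p>1$, and take powers with the principal branch. Then
\begin{align*}
\Re\,\E(f+i|\nabla f|)^p\leq\Re\,(\E f)^p
\end{align*}
holds for all $n$ and all $f:\{-1,1\}^n\to\R$ if and only if $3/2\leq p\leq2$.
\end{corollary}

\begin{proof}
By \eqref{taylor},
\begin{align*}
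\Re\,(1+iy)^p-M_p(1,y)=\tfrac1{12}\,p(p-1)(p-2)(2p-3)\,y^4+O(y^6),
\end{align*}
so Proposition~\ref{opt} gives the necessity. Let $3/2\leq p\leq2$ and $M=\Re\,(x+iy)^p$. Put
\begin{align*}
\phi=\arg(x+iy)\in(0,\pi),\qquad \psi=(2-p)\phi,\qquad s=\frac{\sin((p-1)\phi)}{(p-1)\sin\phi}.
\end{align*}
Up to a common positive factor, $M_{xx}=-M_{yy}=\cos\psi$, $M_{xy}=\sin\psi$ and $M_y/y=-s$. Since $\sin(\lambda\phi)\geq\lambda\sin\phi$ for $0\leq\lambda\leq1$, we have $s\geq1$ and
\begin{align*}
s\cos\psi=\frac{\sin\phi+\sin((2p-3)\phi)}{2(p-1)\sin\phi}\geq1 .
\end{align*}
So $M_{yy}\geq M_y/y$, and the matrix in \eqref{matrix} has trace $-s<0$ and determinant $s\cos\psi-1\geq0$. Apply Lemma~\ref{lbrown} and the induction of Section 2.
\end{proof}

\subsection{Exponential integrability}

Define $F$ on $[0,\infty)$ by $F(0)=0$ and $F'(H_{-2}/H_{-1})=H_{-1}$. Ivanisvili and Russell \cite{IR} proved that $F(y)\leq10\,e^{y^2/2}(1+y)^{-1}$. They proved the next theorem for the Gaussian measure and left the case of the cube open. The earlier bounds on the cube \cite{BG,BL} involve $e^{c|\nabla f|^2}$ with $c>1/2$.

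\begin{theorem}\label{texp}
For all $n\geq1$ and all $f:\{-1,1\}^n\to\R$,
\begin{align*}
\log\E e^{f-\E f}\leq\E F(|\nabla f|)\leq10\,\E\,\frac{e^{|\nabla f|^2/2}}{1+|\nabla f|}.
\end{align*}
\end{theorem}

By the Gaussian example in \cite{IR} and the central limit theorem, the denominator cannot be replaced by $(1+|\nabla f|)^c$ with $c>1$.

The theorem corresponds to $p=0$, that is, $k=-1$ and $\nu=2$. Keep the coordinates $x,y$ of \eqref{def} and put $N(x,y)=-\log x-F(y/x)$. Since $zH_{-1}+H_{-2}=1$, we have $N_x=-qz$ and $N_y=-q$, which is \eqref{dN}. So Section~\ref{sdual} applies without change, and it proves the four-point inequality proposed in \cite{IR}. This does not yet give Theorem~\ref{texp}, because $|\nabla e^f|\neq e^f|\nabla f|$ on the cube. We need a version of \eqref{dual} adapted to the logarithmic mean
\begin{align*}
\mathcal L(u_+,u_-)=\frac{u_+-u_-}{\log u_+-\log u_-}=\frac12\int_{-1}^1u_+^{(1+h)/2}u_-^{(1-h)/2}\,dh .
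\end{align*}

\begin{lemma}\label{llog}
Let $k=-1$, $t>0$ and $0\leq a<x$. There are $r_\pm,\Theta\geq0$, all zero if $a=0$, such that
\begin{gather}
2\Theta\,\mathcal L(u_+,u_-)\leq r_+u_++r_-u_-\quad\text{for all } u_\pm>0,\label{log1}\\
G(x+a,t+r_+^2)+G(x-a,t+r_-^2)-2a\Theta\leq2G(x,t).\label{log2}
\end{gather}
\end{lemma}

\begin{proof}
Let $a>0$. By \eqref{yx} and $2V<m^2$, the function $v^{-1/2}=\sqrt{y/q}$ is strictly increasing and concave in $x$. Write $v(x\pm a,t)^{-1/2}=\kappa e^{\pm b}$ with $b>0$. Then $v(x+ah,t)\leq\kappa^{-2}(\cosh b+h\sinh b)^{-2}$ for $|h|\leq1$, and \eqref{second} gives
\begin{align}\label{log3}
G(x+a,t)+G(x-a,t)-2G(x,t)\leq\frac{2a^2\log\cosh b}{\kappa^2\sinh^2b}.
\end{align}
Let $L=\coth b-1/b\in(0,1)$. By the arithmetic--geometric mean inequality,
\begin{align*}
\mathcal L(u_+,u_-)&\leq\frac12\int_{-1}^1e^{bh}\Big(\frac{1+h}2e^{-b}u_++\frac{1-h}2e^bu_-\Big)dh\\
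&=\frac{\sinh b}{2b}\big((1+L)e^{-b}u_++(1-L)e^bu_-\big).
\end{align*}
So \eqref{log1} holds for $r_\pm=\lambda(1\pm L)e^{\mp b}$ and $\Theta=\lambda b/\sinh b$, with any $\lambda>0$. For the minimizing $\lambda$,
\begin{align*}
\sum_\pm\frac{r_\pm^2}{2v(x\pm a,t)}-2a\Theta=\lambda^2\kappa^2(1+L^2)-\frac{2\lambda ab}{\sinh b}=-\frac{a^2b^2}{\kappa^2(1+L^2)\sinh^2b}.
\end{align*}
In view of \eqref{tangent} and \eqref{log3}, it remains to prove $2(1+L^2)\log\cosh b\leq b^2$.

We have $L'=b^{-2}-\sinh^{-2}b=1-L^2-2L/b>0$. The expansion $L=\sum_{j\geq1}2b/(b^2+\pi^2j^2)$ shows that $L'\leq1/3$ and $L\leq b/3$. Hence
\begin{align*}
b^2\coth^2b=1+b^2(1-L')\geq1+\tfrac23b^2 .
\end{align*}
Integrating the resulting bound for $\tanh b$, we get $\log\cosh b\leq b^2/\big(1+\sqrt{1+2b^2/3}\big)$. So it suffices to show that $6L^2(1+L^2)\leq b^2$. If $L^2\leq1/2$, this follows from $b\geq3L$. If $L^2>1/2$, then $L'>0$ gives $b>4L$, which is again enough.
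\end{proof}

\begin{proof}[Proof of Theorem~\ref{texp}]
Let $g=e^f$ and $g_j=\E(g|\mathcal F_j)=g_{j-1}+x_ja_j$, where $a_j=\E(\nabla_jg|\mathcal F_{j-1})$. Fix $t_0>0$. Given $t_{j-1}$, apply Lemma~\ref{llog} with $(x,a,t)=(g_{j-1},|a_j|,t_{j-1})$. Put $r_j=r_\pm$ when $g_j=g_{j-1}\pm|a_j|$, and $t_j=t_{j-1}+r_j^2$.

If $g$ takes the values $u_\pm$ at the ends of an edge in direction $j$, then on that edge $|\nabla_jg|=\mathcal L(u_+,u_-)|\nabla_jf|$. So \eqref{log1} gives
\begin{align*}
\E\big(r_jg|\nabla_jf|\,\big|\,\mathcal F_{j-1}\big)\geq\Theta\,\E\big(|\nabla_jg|\,\big|\,\mathcal F_{j-1}\big)\geq\Theta|a_j| .
\end{align*}
By \eqref{log2}, $\E G(g_j,t_j)-\E G(g_{j-1},t_{j-1})\leq\E\, r_jg|\nabla_jf|$. We sum over $j$ and use \eqref{leg} and $\sum_jr_j|\nabla_jf|\leq\sqrt{t_n}\,|\nabla f|$:
\begin{align*}
\E N(g,g|\nabla f|)\leq\E\big(G(g,t_n)-\sqrt{t_n}\,g|\nabla f|\big)\leq G(\E g,t_0).
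\end{align*}
The left hand side equals $-\E f-\E F(|\nabla f|)$. As $t_0\to0$, the right hand side tends to $N(\E g,0)=-\log\E e^f$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BM} F. Barthe, B. Maurey, \emph{Some remarks on isoperimetry of Gaussian type}, Ann. Inst. H. Poincar\'e Probab. Statist. 36 (2000), 419--434.

\bibitem{Be} W. Beckner, \emph{A generalized Poincar\'e inequality for Gaussian measures}, Proc. Amer. Math. Soc. 105 (1989), 397--400.

\bibitem{BL} L. Ben Efraim, F. Lust-Piquard, \emph{Poincar\'e type inequalities on the discrete cube and in the CAR algebra}, Probab. Theory Related Fields 141 (2008), 569--602.

\bibitem{Bob} S. G. Bobkov, \emph{An isoperimetric inequality on the discrete cube, and an elementary proof of the isoperimetric inequality in Gauss space}, Ann. Probab. 25 (1997), 206--214.

\bibitem{BG} S. G. Bobkov, F. G\"otze, \emph{Exponential integrability and transportation cost related to logarithmic Sobolev inequalities}, J. Funct. Anal. 163 (1999), 1--28.

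\bibitem{Da} B. Davis, \emph{On the $L^p$ norms of stochastic integrals and other martingales}, Duke Math. J. 43 (1976), 697--704.

\bibitem{Ha} Y. Hariya, \emph{Stochastic analysis of Beckner's and related functional inequalities}, arXiv:2604.12462.

\bibitem{INV} P. Ivanisvili, F. Nazarov, A. Volberg, \emph{Square functions and the Hamming cube: duality}, Discrete Analysis 2018:1, 18 pp.

\bibitem{IR} P. Ivanisvili, R. Russell, \emph{Exponential integrability for log-concave measures}, arXiv:2004.09704.

\bibitem{IVH} P. Ivanisvili, A. Volberg, \emph{Improving Beckner's bound via Hermite functions}, Anal. PDE 10 (2017), 929--942.

\bibitem{IV} P. Ivanisvili, A. Volberg, \emph{Poincar\'e inequality 3/2 on the Hamming cube}, Rev. Mat. Iberoam. 36 (2020), 79--97; arXiv:1608.04021.

\bibitem{NIST} F. W. J. Olver et al. (eds.), \emph{NIST Handbook of Mathematical Functions}, Cambridge University Press, 2010.

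\end{thebibliography}

\end{document}
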